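# Complete heat trace and heat content expansions for the Dirichlet fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the heat trace and the heat content of the Dirichlet fractional Laplacian on a smooth bounded domain have small-time expansions to all orders. This solves a problem posed by Acuña Valverde and Bañuelos. The result holds for every symmetric classical pseudodifferential operator of positive order with positive principal symbol, without a transmission condition. We also compute the third trace coefficient of $(-\Delta)^{\alpha/2}$ for $0<\alpha\le 2$. In the plane it is $\alpha^2\chi(D)/24$, so the spectrum determines the Euler characteristic.

## 1. The problem and the results

Let $D\subset\mathbb R^d$ be a bounded open set with smooth boundary. Let $Z_D(t)$ be the heat trace of $(-\Delta)^{\alpha/2}$ with zero exterior condition. For $\alpha=2$ it has a classical expansion in the powers $t^{(j-d)/2}$. Acuña Valverde and Bañuelos [AB, §1] state the existence of a general expansion for $\alpha<2$ as an open problem. Their Question 1.1 asks the same for the heat content.

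### Previous results

- Blumenthal and Getoor [BG] found the first term of $Z_D$. For $d\ge2$, Bañuelos and Kulczycki [BK] proved
$$Z_D(t)=t^{-d/\alpha}\big(C_1|D|-C_2|\partial D|t^{1/\alpha}+O(t^{2/\alpha})\big).$$
- Two-term asymptotics were later obtained for Lipschitz domains [BKS], for eigenvalue sums [FG], and for the counting function under a non-periodicity condition [I]. To my knowledge no third term was known for $d\ge2$ and $\alpha<2$. On an interval, Zhang [Z] recently proved three-term eigenvalue asymptotics.
- For the heat content, two terms are known [GPS, PS], and a third is known on intervals [P].
- Complete expansions are classical for differential boundary problems and for pseudodifferential operators on closed manifolds [DG]. Roccaforte [R] and Widom [W] obtained higher-order Szegő expansions for sufficiently regular symbols. Widom also obtained a finite "heat expansion" for a class of integral operators.

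### New results

Let $M$ be a closed Riemannian manifold of dimension $d\ge1$. Let $D=\{\rho>0\}$, where $\rho$ is smooth and $d\rho\ne0$ on $\{\rho=0\}$. Write $\Psi^a$ for the classical pseudodifferential operators of order $a$, and $H^a=H^a(M)$.

Let $A\in\Psi^\alpha$, $\alpha>0$, be symmetric with positive principal symbol. Let $A_D$ be the self-adjoint operator in $L^2(D)$ given by the form $\langle Au,u\rangle$ on
$$\mathcal V=\{u\in H^{\alpha/2}:u=0\text{ a.e. outside }D\}.$$
This includes the Euclidean fractional Laplacian. Indeed, multiply its convolution kernel by an even smooth cutoff equal to $1$ near $\{|x|\le\operatorname{diam}D\}$ and place $D$ in a large flat torus. The form on $\mathcal V$ is unchanged.

For real $\gamma$ put
$$\mu(\gamma)=\#\{(k,j)\in\mathbb N_0^2:k+j/\alpha=\gamma\},\qquad 
\mu_d(\gamma)=\mu(\gamma-1)+\mathbf 1_{\{\alpha\gamma+d\in\mathbb N_0\}}.$$
Note that $\mu_0=\mu$.

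**Theorem 1.** *As $t\downarrow0$, there are complete asymptotic expansions*
$$\operatorname{Tr}e^{-tA_D}\sim\sum_\gamma\ \sum_{0\le l<\mu_d(\gamma)}a_{\gamma,l}\,t^\gamma(\log t)^l,$$
$$\langle e^{-tA_D}\psi,\varphi\rangle_{L^2(D)}\sim\sum_\gamma\ \sum_{0\le l<\mu(\gamma)}b_{\gamma,l}(\psi,\varphi)\,t^\gamma(\log t)^l\qquad(\psi,\varphi\in C^\infty(\overline D)).$$

Thus the exponents in the trace are $(j-d)/\alpha$ and $k+j/\alpha$, with $j\ge0$ and $k\ge1$. Logarithms can occur only where exponents coincide. There are none below order $t^1$, and none at all if $\alpha$ is irrational. The heat content is the case $\psi=\varphi=1$.

If $A_D>0$, the Mellin transform shows that $\zeta(z)=\operatorname{Tr}A_D^{-z}$ is meromorphic in $\mathbb C$ and regular at $0$. In particular, the determinant $e^{-\zeta'(0)}$ is well defined.

For the next two results, $p_t$ is the kernel of $e^{-t(-\Delta)^{\alpha/2}}$ on $\mathbb R^d$. Let $H$ be the sum of the principal curvatures of $\partial D$, positive for a ball. For $d\geq 2$ set
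$$F(s,u,w)=\iint|x_1y_2-x_2y_1|\,p_s(x)p_u(y)p_w(x+y)\,dx\,dy,$$
$$I_{d,\alpha}=\iint_{s,u>0,\ s+u<1}\frac{F(s,u,1-s-u)}{su(1-s-u)}\,ds\,du .$$

**Theorem 2.** *For $d\ge2$ and $0<\alpha\le2$ we have $0<I_{d,\alpha}<\infty$ and*
$$Z_D(t)=t^{-d/\alpha}\Big(C_1|D|-C_2|\partial D|t^{1/\alpha}+\frac{I_{d,\alpha}}{12\pi}\,t^{2/\alpha}\int_{\partial D}H+o(t^{2/\alpha})\Big).$$
*For $d=2$,*
$$Z_D(t)=C_1|D|t^{-2/\alpha}-C_2|\partial D|t^{-1/\alpha}+\frac{\alpha^2}{24}\chi(D)+O(t^{\min(1,1/\alpha)}),$$
*with an extra factor $|\log t|$ in the remainder if $\alpha=1$.*

At $\alpha=2$ this recovers the term $\chi(D)/6$ of Kac and McKean–Singer [MS].

**Proposition 3.** *Let $0<\alpha<2$ and $2\alpha\notin\mathbb N$. In every dimension there is a smooth bounded open set $D$ for which $Z_D$ has no complete expansion in the powers $t^{(j-d)/\alpha}$ alone.*

I do not evaluate the other coefficients in Theorem 1, and some of them may vanish.

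### Method

The idea of [BK] is to subtract the free kernel and compare what remains with the scale-invariant half-space model. The comparison gains one factor $t^{1/\alpha}$. We obtain a similar gain from an infinitesimal scaling identity, which can be iterated indefinitely (Lemma 6). The resulting errors are either negligible or reduce to quantities of heat content type, which we expand by induction.

Using vanishing traces of commutators to produce expansions is an idea of Guillemin [G] and Higson [H] on closed manifolds. Here it is combined with the variational resolvent, so no boundary regularity theory is needed.

## 2. Resolvent words

Let $\lambda$ range over $\Sigma=\{|\lambda|>\lambda_0,\ |\arg\lambda|<\omega\}$, where $2\pi/3<\omega<\pi$ and $\lambda_0$ is large. When we differentiate a remainder by Cauchy's estimates, we shrink $\Sigma$ slightly without comment. Put $\theta=\alpha\lambda\partial_\lambda$.

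Let $R_0=(A+\lambda)^{-1}$ on $M$. Define $R:H^{-\alpha/2}\to\mathcal V$ by
$$\langle(A+\lambda)Ru,v\rangle=\langle u,v\rangle\qquad(v\in\mathcal V).\tag{1}$$
On $L^2(M)$, $R$ equals $(A_D+\lambda)^{-1}\oplus0$.

For a real vector field $V$, let $U_h$ be pullback by its flow. Write $\operatorname{ad}_VX$ for the strong derivative of $U_hXU_{-h}$ at $h=0$. It obeys the Leibniz rule and equals $[V,X]$ when tested on smooth functions. Call $V$ *tangent* if it is tangent to $\partial D$.

**Lemma 4.** *For smooth $f$ and tangent $V$,*
$$\begin{gathered}\partial_\lambda R=-R^2,\qquad \lambda RfR=Rf-R(fA)R,\\ [f,R]=-R[f,A]R,\qquad \operatorname{ad}_VR=-R[V,A]R.\end{gathered}\tag{2}$$
*The same rules hold for $R_0$, with arbitrary $V$.*

*Proof.* The first rule is the resolvent identity. Let $U$ be multiplication by $f$, or $U_h$. Both $U$ and $U^*$ preserve $\mathcal V$.

We have $R(A+\lambda)v=v$ for $v\in\mathcal V$. Also $(A+\lambda)Ru-u$ annihilates $\mathcal V$, and $R$ kills everything that annihilates $\mathcal V$. Hence
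$$UR=R(A+\lambda)UR,\qquad RU=RU(A+\lambda)R.$$
With $U=f$ these give the second and third rules. With $U=U_h$ they give
$$U_hRU_{-h}-R=R(A-U_hAU_{-h})U_hRU_{-h}.$$
Now $U_hAU_{-h}-A=\int_0^hU_\tau[V,A]U_{-\tau}\,d\tau$ and $[V,A]\in\Psi^\alpha$. Dividing by $h$ gives the last rule. For $R_0$, take $D=M$. ∎

A *word* is an expression
$$W=\lambda\rho^qf\,RP_1R\cdots P_nR,\qquad f\in C^\infty(M),\quad P_i\in\Psi^{\alpha-j_i},\quad n,q,j_i\in\mathbb N_0 .$$
Its *defect* is $\sum j_i$ and its *weight* is $q+\sum j_i$. Put $\nu(W)=\#\{i:j_i\ge1\}$. Let $\mathcal W_m$ be the span of the words of weight at least $m$.

The *free word* $W^0$ is obtained by replacing every $R$ by $R_0$. All identities between words below come from (2). They therefore hold simultaneously for the corresponding free words.

Moving a function past $R$ or $P_i$ produces one extra term. In that term the function has disappeared and the defect has increased by one. Moving factors one at a time, we see that inserting a function in $\rho^kC^\infty$ anywhere in a word of weight $m$ gives an element of $\mathcal W_{m+k}$. Also,
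$$[f,\mathcal W_m]\subset\mathcal W_{m+1},\qquad \operatorname{ad}_V\mathcal W_m\subset\mathcal W_m\ \ (V\text{ tangent}),\qquad \mathcal W_0\mathcal W_0\subset\mathcal W_0.\tag{3}$$
The last inclusion uses the second rule in (2).

Fix an integer $r>(d+1)/\alpha$ and put $\mathcal P=\lambda^{r+1}\partial_\lambda^r\lambda^{-1}$. This operator is a polynomial in $\theta$. Let $\beta=\min(1,1/\alpha)$.

**Lemma 5.** *On $L^2(M)$, in operator norm and trace norm respectively,*
$$\|W\|\le C|\lambda|^{-\beta\nu(W)},\qquad \|\mathcal PW\|_1\le C|\lambda|^{r-\beta\nu(W)}.$$
*The same bounds hold for $W^0$.*

*Proof.* Let $Q=(A_D+|\lambda|)^{-1/2}$ and $\Phi=(A_D+|\lambda|)(A_D+\lambda)^{-1}$. Then $R=Q\Phi Q^*$, and $\Phi$ is uniformly bounded. Gårding's inequality and interpolation give
$$\|Q\|_{L^2\to H^a}\le C|\lambda|^{a/\alpha-1/2}\qquad(0\le a\le\alpha/2).$$
So $\|Q^*P_iQ\|\le C$. If $j_i\ge1$, the choice $a=\max(\alpha-1,0)/2$ improves this to $C|\lambda|^{-\beta}$. The two outer factors $Q,Q^*$ cancel the factor $\lambda$. This proves the first bound.

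Differentiating $\lambda^{-1}W$ a total of $r$ times inserts $r$ factors $(A_D+\lambda)^{-1}$ next to the $\Phi$'s. By min–max and Weyl's law on $M$, the $k$th singular value of such a factor is at most $Ck^{-\alpha/d}$, uniformly in $\lambda$. Hölder's inequality for Schatten norms gives the second bound. ∎

## 3. The scaling identity

Choose a vector field $N$ with $N\rho=1$ near $\partial D$. Using an embedding of $M$ in Euclidean space, choose finitely many real functions $f_l$ and vector fields $Y_l$ with $\sum Y_l\otimes df_l=\mathrm{Id}$. The fields $V_l=Y_l-(Y_l\rho)N$ are tangent, and
$$\sum V_l\otimes df_l=\mathrm{Id}-N\otimes d\rho,\qquad \sum V_lf_l=d-N\rho\in d-1+\rho C^\infty.\tag{4}$$
Define
$$\delta X=\sum_l\big(f_l\operatorname{ad}_{V_l}X-\operatorname{ad}_{f_lV_l}X\big)-\operatorname{ad}_{\rho N}X.$$
Only tangent fields occur here. Tested on smooth functions,
$$\delta X=\sum_l[X,f_l]V_l-[\rho N,X].\tag{5}$$
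On tangentially translation-invariant operators in a half-space, $\delta$ is the generator of dilations. The next lemma says that half-space scaling holds on $D$ up to an error of higher weight.

**Lemma 6.** $(\delta+\theta+m)\mathcal W_m\subset\mathcal W_{m+1}$.

*Proof.* We have
$$\delta(XY)=(\delta X)Y+X\delta Y+\sum_l[f_l,X]\operatorname{ad}_{V_l}Y.$$
The last sum raises the weight. So, modulo higher weight, $\delta+\theta$ acts on a word by the Leibniz rule. We compute its action on each factor.

*The scalar factors.* We have $\theta\lambda=\alpha\lambda$ and
$$\delta(\rho^qf)=-\rho N(\rho^qf)\in-q\rho^qf+\rho^{q+1}C^\infty.$$

*A factor $P\in\Psi^a$ with principal symbol $p$.* By (5),
$$\delta P=\sum_l[P,f_l]V_l+[P,\rho]N-\rho[N,P].$$
By (4), the first two terms together have principal symbol $\xi\cdot\partial_\xi p=ap$. Hence $\delta P-aP\in\Psi^{a-1}+\rho\Psi^a$.

*A factor $R$.* By (2),
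$$\delta R=-R(\delta A)R-\sum_l[f_l,R][V_l,A]R,\qquad \theta R=-\alpha R+\alpha RAR.$$
So $(\delta+\theta)R=-\alpha R$ modulo higher weight.

The multipliers add up to $\alpha-q+\sum(\alpha-j_i)-(n+1)\alpha=-q-\sum j_i$, which is minus the weight. ∎

After many applications of Lemma 6 we use the following pigeonhole observation. Given integers $\nu_0,J,q_0$, every word of weight at least $L=q_0+\nu_0J$ satisfies one of
$$\text{(a) }\ \nu(W)\ge\nu_0;\qquad\text{(b) }\ j_i\ge J\text{ for some }i;\qquad\text{(c) }\ q\ge q_0.\tag{6}$$

## 4. Matrix elements

Call $\sigma>0$ *generic* if $\sigma\notin\mathbb Z+\alpha^{-1}\mathbb Z$. For $\sigma$ generic or zero, let $\mathcal A_\sigma$ be the space of holomorphic functions on $\Sigma$ of the form
$$\sum_{\gamma<\sigma}\ \sum_{l<\mu(\gamma)}c_{\gamma,l}\lambda^{-\gamma}(\log\lambda)^l+E(\lambda),\qquad E=O(|\lambda|^{-\sigma}).$$
It is a Banach space with norm $\sum|c_{\gamma,l}|+\sup|\lambda|^\sigma|E|$. Its elements are bounded functions, since $\mu(0)=1$.

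Multiplication is continuous on $\mathcal A_\sigma$. Indeed, the inequality $|S+S'|\ge|S|+|S'|-1$ for nonempty finite sets of integers gives $\mu(\gamma+\gamma')\ge\mu(\gamma)+\mu(\gamma')-1$ whenever $\mu(\gamma),\mu(\gamma')>0$.

**Lemma 7.** *Let $d'\in\{0,d\}$, and let $b(\theta)=\prod(\theta+i)$ over finitely many distinct integers $i\ge-d'$. Suppose $G$ is holomorphic on $\Sigma$ and $b(\theta)G\in\lambda^{-1}\mathcal A_\sigma$. Then for generic $\sigma'\le\sigma+1$,*
$$G=\sum_{\gamma<\sigma'}\ \sum_{l<\mu_{d'}(\gamma)}c_{\gamma,l}\lambda^{-\gamma}(\log\lambda)^l+O(|\lambda|^{-\sigma'}).$$

*Proof.* Consider $\lambda^{-\gamma}$ times polynomials in $\log\lambda$. On this space $\theta+i$ is a degree-preserving bijection, unless $\alpha\gamma=i$. In that case it differentiates the polynomial, up to the factor $\alpha$. This happens for at most one $i$. So each explicit term of $b(\theta)G$ has a preimage of the permitted form.

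If $E=O(|\lambda|^{-\sigma'})$, the equation $(\theta+i)E_1=E$ has the solution
$$E_1=\alpha^{-1}\lambda^{-i/\alpha}\int^\lambda z^{i/\alpha-1}E(z)\,dz=O(|\lambda|^{-\sigma'}).$$
Here we integrate from infinity if $i/\alpha<\sigma'$, and from a fixed point otherwise. Apply this to each factor of $b$. Finally, the kernel of $b(\theta)$ is spanned by the powers $\lambda^{-i/\alpha}$. ∎

Let $(u_k)_{k\ge1}$ be an orthonormal basis of Laplace eigenfunctions on $M$, so that $\|u_k\|_{H^a}\asymp k^{a/d}$. For every $K$ there is an $m$ such that each operator $S$ with a $C^m$ kernel satisfies
$$S=\sum_k\langle\,\cdot\,,u_k\rangle Su_k,\qquad\sum_k\|u_k\|_{H^K}\|Su_k\|_{H^K}\le C\|S\|_{C^m(M\times M)}.\tag{7}$$
It suffices to take $m$ so large that $S$ maps $H^{-K-d-1}$ to $H^K$.

**Proposition 8.** *For each $\sigma$, generic or zero, there is $K=K(\sigma)$ such that, for every word $W$, the map $(\psi,\varphi)\mapsto\langle W\psi,\varphi\rangle$ is bounded from $H^K\times H^K$ to $\mathcal A_\sigma$.*

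The bound may depend on $W$. It is essential that $K$ does not.

*Proof.* Lemma 5 gives the case $\sigma=0$. Assume the statement for $\sigma$, with index $K$. We prove it for any generic $\sigma'\le\sigma+1$.

Let $W\in\mathcal W_m$. By (5),
$$\langle(\delta W)\psi,\varphi\rangle=\sum_l\langle[W,f_l]V_l\psi,\varphi\rangle+\langle W\rho N\psi,\varphi\rangle-\langle W\psi,(\rho N)^*\varphi\rangle .$$
Moreover $(\rho N)^*=-1+\rho L_1$ for a first-order differential operator $L_1$. By (3) and Lemma 6, $(\theta+m+1)\langle W\psi,\varphi\rangle$ is therefore a finite sum of terms $\langle W'\psi',\varphi'\rangle$ with $W'\in\mathcal W_{m+1}$. Here $\psi',\varphi'$ are obtained from $\psi,\varphi$ by differential operators of order at most one.

Choose $\nu_0\ge(\sigma+1)/\beta$ and $q_0\ge K+\alpha+1$. Choose $J$ so that (7) applies to every operator in $\Psi^{\alpha-J}$. Put $L=q_0+\nu_0J$. These choices do not depend on $W$.

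Let $\psi,\varphi\in H^{K+\alpha+L}$. Iterating the identity above, which extends to these functions by density, we find that
$$\prod_{i=1}^L(\theta+i)\,\langle W\psi,\varphi\rangle\tag{8}$$
is a finite sum of terms $\langle W'\psi',\varphi'\rangle$. Each $W'$ is a word of weight at least $L$, and $\psi',\varphi'\in H^{K+\alpha}$. We claim that each term lies in $\mathbb C+\lambda^{-1}\mathcal A_\sigma$. Consider the cases in (6).

(a) The term is $O(|\lambda|^{-\sigma-1})$ by Lemma 5.

(b) Write $W'=\lambda^{-1}W_1P_iW_2$ with words $W_1,W_2$. By (7),
$$\langle W'\psi',\varphi'\rangle=\lambda^{-1}\sum_k\langle W_2\psi',u_k\rangle\langle W_1P_iu_k,\varphi'\rangle.$$
By the induction hypothesis, the series converges absolutely in $\mathcal A_\sigma$.

(c) Write $W'=\lambda\rho^qfRY$, where $Y=P_1R\cdots P_nR$, or $Y=1$ if $n=0$. Since $\mathbf 1_D\rho^q\in C^{q-1}$, the function $g=\mathbf 1_D\rho^q\bar f\varphi'$ lies in $H^{K+\alpha}\cap\mathcal V$. By (1),
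$$\langle W'\psi',\varphi'\rangle=\langle Y\psi',g\rangle-\lambda^{-1}\langle\lambda RY\psi',Ag\rangle.$$
The first term on the right is constant if $n=0$. Otherwise it equals $\lambda^{-1}\langle\lambda RP_2\cdots P_nR\psi',P_1^*g\rangle$. Since $Ag$ and $P_1^*g$ lie in $H^K$, the induction hypothesis applies.

This proves the claim. The polynomial in (8) does not vanish at $0$, so we may subtract a constant and apply Lemma 7 with $d'=0$. Hence $\langle W\psi,\varphi\rangle\in\mathcal A_{\sigma'}$.

For fixed $\lambda$ this expression is continuous in $(\psi,\varphi)$. The closed graph and uniform boundedness theorems now give boundedness into $\mathcal A_{\sigma'}$. ∎

## 5. Traces

By Lemma 5 we may define the holomorphic functions
$$T(W)=\operatorname{Tr}(\mathbf 1_D\mathcal PW),\qquad T^0(W)=\operatorname{Tr}(\mathbf 1_D\mathcal PW^0).$$
Note that $\mathbf 1_DW=W$. Fix a generic $\sigma$.

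**Lemma 9.** *For all integers $m,p\ge1$ there is $J$ such that the kernel of every free word of defect at least $J$ has the form*
$$\sum_{k=1}^{p-1}\lambda^{-k}S_k(x,y)+O(|\lambda|^{-p})\quad\text{in }C^m(M\times M).\tag{9}$$
*In particular, $T^0(W)\in\lambda^{-1}\mathcal A_\sigma$ once the defect exceeds a threshold depending only on $\sigma$.*

*Proof.* For every real $a$, the operators $G=\lambda R_0:H^a\to H^a$ and $R_0:H^a\to H^{a+\alpha}$ are uniformly bounded. Let the defect be $j\ge1$, so that $n\ge1$.

If $n\ge p$, replace $p+1$ of the resolvents by $\lambda^{-1}G$. This shows that $\lambda^pW^0$ is uniformly bounded as an operator of Sobolev order $p\alpha-j$.

If $n<p$, write $W^0=\lambda^{-n}\rho^qfGP_1\cdots P_nG$. Substitute $G=1-\lambda^{-1}AG$ until each term either contains no $G$ or carries the factor $\lambda^{-p}$. The coefficient of $\lambda^{-k}$ has order $k\alpha-j$, uniformly in $\lambda$.

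For $j$ large in terms of $m$ and $p$, all these operators have uniformly bounded $C^m$ kernels. The last assertion follows from (7) with $p\ge\sigma+1$. ∎

**Lemma 10.** *For $J$ large, $\prod_{j=0}^{J-1}(\theta+j-d)\,T^0(\lambda R)\in\lambda^{-1}\mathcal A_\sigma$.*

*Proof.* For free words all vector fields are allowed. Put
$$\delta_0X=\sum_l(f_l\operatorname{ad}_{Y_l}X-\operatorname{ad}_{f_lY_l}X)=\sum_l[X,f_l]Y_l.$$
Then $\delta_0$ kills functions, and $\delta_0P-aP\in\Psi^{a-1}$ for $P\in\Psi^a$. The proof of Lemma 6 shows that $\delta_0+\theta+j$ maps free words of defect at least $j$ to sums of free words of defect at least $j+1$.

For $X=\mathcal PW^0$, the operators $XY_l$ are trace class by the choice of $r$. Also $\sum_l[XY_l,f_l]=\delta_0X+d\,X$. Since $f_l$ commutes with $\mathbf 1_D$, we get $\operatorname{Tr}(\mathbf 1_D\delta_0X)=-d\operatorname{Tr}(\mathbf 1_DX)$.

Thus, if $W$ has defect at least $j$, then $(\theta+j-d)T^0(W)$ is a sum of terms $T^0(W')$ of defect at least $j+1$. Iterate and use Lemma 9. ∎

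**Lemma 11.** *For $L$ large, $\prod_{m=0}^{L-1}(\theta+m+1-d)\,(T-T^0)(\lambda R)\in\lambda^{-1}\mathcal A_\sigma$.*

*Proof.* Let $V$ be tangent, and let $X$ be $\mathcal PW$ or $\mathcal PW^0$. Both $X$ and $\operatorname{ad}_VX$ are trace class, and $U_h$ commutes with $\mathbf 1_D$. Multiply
$$U_hXU_{-h}-X=\int_0^hU_\tau(\operatorname{ad}_VX)U_{-\tau}\,d\tau$$
by $\mathbf 1_D$ and take traces. This gives $T(\operatorname{ad}_VW)=T^0(\operatorname{ad}_VW)=0$.

Since $f\operatorname{ad}_VW=\operatorname{ad}_V(fW)-(Vf)W$, formula (4) gives $T(\delta W)=-T((d-N\rho)W)$, and likewise for $T^0$. By Lemma 6,
$$(\theta+m+1-d)(T-T^0)(\mathcal W_m)\subset(T-T^0)(\mathcal W_{m+1}).$$
It remains to show that $(T-T^0)(W)\in\lambda^{-1}\mathcal A_\sigma$ for all words of sufficiently large weight.

Let $K=K(\sigma)$, and choose the following integers in order:

- $m$ such that (7) holds with $K+\alpha$ in place of $K$;
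- $p\ge\sigma+1$;
- $J>\alpha+d+m$ as in Lemma 9, so that operators in $\Psi^{\alpha-J}$ also have $C^m$ kernels;
- $q_0>J+m$ and $\nu_0\ge(r+\sigma+1)/\beta$.

Consider the cases in (6).

(a) Both traces are $O(|\lambda|^{-\sigma-1})$ by Lemma 5.

(b) Lemma 9 handles $T^0(W)$. Write $W=\lambda^{-1}W_1P_iW_2$. By (7), $W$ is trace class and
$$\operatorname{Tr}W=\lambda^{-1}\sum_k\langle W_2W_1P_iu_k,u_k\rangle.$$
This lies in $\lambda^{-1}\mathcal A_\sigma$ by (3) and Proposition 8. So does $T(W)=\mathcal P\operatorname{Tr}W$.

(c) Put $B=(A+\lambda)R-1$. Then $R-R_0=R_0B$. By (1), every distribution in the range of $B$ is supported in $M\setminus D$. Telescoping writes $\mathbf 1_D(W-W^0)$ as a sum over $0\le i\le n$ of terms
$$\mathbf 1_D\rho^qXBY,\qquad X=\lambda fR_0P_1\cdots P_iR_0,\quad Y=P_{i+1}R\cdots P_nR,$$
where $Y=1$ if $i=n$.

Let $\eta$ be smooth, with $\eta=1$ on $(-\infty,1/4]$ and $\eta=0$ on $[1/2,\infty)$. Define
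$$\Theta(x,y)=\frac{\rho(x)^q\,\eta(\rho(y)/\rho(x))}{(\rho(x)-\rho(y))^J}\quad(x\in D),\qquad\Theta(x,y)=0\quad(x\notin D).$$
On its support $\rho(x)-\rho(y)\ge\rho(x)/2$. So its derivatives of order $k$ are $O(\rho(x)^{q-J-k})$, and $\Theta\in C^m(M\times M)$.

The kernel $(\rho(x)-\rho(y))^JX(x,y)$ belongs to the $J$-fold commutator of $X$ with $\rho$. That commutator is a sum of free words of defect at least $J$. By Lemma 9,
$$S(x,y)=\Theta(x,y)\cdot(\rho(x)-\rho(y))^JX(x,y)$$
has the form (9). For $x\in D$ and $y$ near $M\setminus D$, it equals $\rho(x)^qX(x,y)$. For $x\notin D$ it vanishes. Therefore $\mathbf 1_D\rho^qXBY=SBY$.

Next,
$$\langle BY\psi,\varphi\rangle=\langle\lambda RY\psi,\varphi\rangle+\lambda^{-1}\langle\lambda RY\psi,A\varphi\rangle-\langle Y\psi,\varphi\rangle.$$
By Proposition 8 this is bounded from $H^{K+\alpha}\times H^{K+\alpha}$ to $\mathcal A_\sigma$; the last term is treated as in case (c) of that proof. In particular, it is uniformly bounded in $\lambda$.

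Apply (7) to each coefficient in (9) and to the remainder. We find that $SBY$ is trace class, with
$$\operatorname{Tr}(SBY)=\sum_k\langle BYSu_k,u_k\rangle\in\lambda^{-1}\mathcal A_\sigma.$$
Summing over $i$ and applying $\mathcal P$ finishes the proof. ∎

**Proof of Theorem 1.** Apply Lemma 7 with $d'=d$ separately to the functions in Lemmas 10 and 11, and add the results. As $\sigma$ is arbitrary,
$$G(\lambda):=T(\lambda R)=\lambda^{r+1}\operatorname{Tr}\partial_\lambda^rR\sim\sum_\gamma\sum_{l<\mu_d(\gamma)}c_{\gamma,l}\lambda^{-\gamma}(\log\lambda)^l.$$
Let $\Gamma$ consist of the rays $\arg z=\pm2\pi/3$, $|z|\ge1$, joined by the unit arc through $1$ and oriented upwards. For small $t$, Cauchy's formula and $r$ integrations by parts give
$$\operatorname{Tr}e^{-tA_D}=\frac{(-1)^r}{2\pi i}\int_\Gamma e^zz^{-r-1}G(z/t)\,dz.$$
A term $\lambda^{-\gamma}(\log\lambda)^l$ contributes $t^\gamma$ times a polynomial in $\log t$ of degree at most $l$. A remainder $O(|\lambda|^{-\sigma})$ contributes $O(t^\sigma)$. This proves the first expansion.

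For the second, extend $\psi,\varphi$ smoothly to $M$. Use the same contour formula with $r=0$ and $G=\langle\lambda R\psi,\varphi\rangle$, and apply Proposition 8. ∎

## 6. Proof of Theorem 2

The notation of §§2–5 is no longer in force. As in [BK], we integrate over the surfaces parallel to $\partial D$, but we do so path by path. The use of volumes of intersections of translates goes back to Kac [K] and, at second order, to Roccaforte [R]. We use the standard bound
$$p_t(x)\le C\min(t^{-d/\alpha},\,t|x|^{-d-\alpha}).$$

**Step 1: the bridge.** Let $X$ be the isotropic $\alpha$-stable process. Let $K$ be the range of its bridge from $0$ to $0$ in time $1$, and put $\varepsilon=t^{1/\alpha}$. The bridge representation of the killed kernel and scaling give
$$Z_D(t)=t^{-d/\alpha}p_1(0)\big(|D|-\mathbb E\,v(\varepsilon)\big),\qquad v(\varepsilon)=|\{x\in D:x+\varepsilon K\not\subset D\}|.\tag{10}$$

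Let $r=\sup_{k\in K}|k|$, and let $\tau$ be the exit time of $X$ from $B(0,a)$. Time reversal of the bridge and the strong Markov property give
$$\mathbb P(r>a)\le\frac2{p_1(0)}\mathbb E\big[\tau\le\tfrac12;\ p_{1-\tau}(X_\tau)\big]\le Ca^{-d-\alpha}.$$
Since $d\ge2$, it follows that $\mathbb Er^2<\infty$.

Let $h(\xi)=\sup_{k\in K}k\cdot\xi$. This convex function is differentiable in almost every direction. By rotation invariance, it is almost surely differentiable at each fixed unit vector $n$. In that case $\nabla h(n)$ is the unique maximizer of $k\cdot n$ on $\overline K$.

**Step 2: the boundary layer.** For $y\in\partial D$, let $n$ be the outer normal. Let $\mathrm{II}_y$ be the Hessian at $y$ of the signed distance $b$, taken negative in $D$. Then $\mathrm{II}_y(n,\cdot)=0$ and $\operatorname{tr}\mathrm{II}_y=H$.

Suppose first that $\varepsilon r\le c$, for a small constant $c=c(D)$. Only points $x=y-\varepsilon un$ with $0<u\le2r$ can contribute to $v$. For such points and $k\in K$,
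$$b(x+\varepsilon k)=\varepsilon(k\cdot n-u)+\tfrac12\varepsilon^2\mathrm{II}_y(k,k)+O(\varepsilon^3r^3).$$
Put
$$m_\varepsilon(y)=\sup_{k\in K}\big(k\cdot n+\tfrac\varepsilon2\mathrm{II}_y(k,k)\big)\ge0.$$
Then $x$ contributes if $u<m_\varepsilon-C\varepsilon^2r^3$, and does not if $u>m_\varepsilon+C\varepsilon^2r^3$. The volume element is $\varepsilon(1-\varepsilon uH+O(\varepsilon^2r^2))\,du\,dy$. Hence
$$v(\varepsilon)=\int_{\partial D}\big(\varepsilon m_\varepsilon-\tfrac12\varepsilon^2Hm_\varepsilon^2\big)dy+O(\varepsilon^3r^3).$$

We have $|m_\varepsilon-h(n)|\le C\varepsilon r^2$, so
$$\Big|v(\varepsilon)-\varepsilon\int_{\partial D}h(n)\,dy\Big|\le C\varepsilon^2r^2.$$
This bound also holds when $\varepsilon r>c$, because $v\le|D|$ and $0\le h(n)\le r$.

Whenever the maximizer is unique,
$$\varepsilon^{-1}(m_\varepsilon-h(n))\to\tfrac12\mathrm{II}_y(\nabla h(n),\nabla h(n)).$$
By isotropy, $\mathbb E\,\mathrm{II}_y(\nabla h(n),\nabla h(n))=H(y)\,\mathbb E(\partial_2h(e_1))^2$. Dominated convergence now gives
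$$\mathbb Ev(\varepsilon)=\varepsilon|\partial D|\,\mathbb Eh(e_1)-\frac{\varepsilon^2}2\,\mathbb E\big[h(e_1)^2-(\partial_2h(e_1))^2\big]\int_{\partial D}H+o(\varepsilon^2).$$

Let $\mathsf A$ be the area of the convex hull of the projection of $K$ onto the first two coordinates. A planar convex body with support function $g(\phi)$ has area $\frac12\int_0^{2\pi}(g^2-g'^2)\,d\phi$. So the last expectation equals $\mathbb E\mathsf A/\pi$. By (10), the third coefficient of $Z_D$ is
$$\frac{p_1(0)\,\mathbb E\mathsf A}{2\pi}\int_{\partial D}H.\tag{11}$$

**Step 3: the expected area.** We use Baxter's formula [B], in the form given in [VZ]. For a planar random walk whose i.i.d. steps are integrable and have a density,
$$\mathbb E\operatorname{Area}\operatorname{conv}(S_0,\dots,S_n)=\frac12\sum_{j,k\ge1,\ j+k\le n}\frac{\mathbb E|\det(S_j,S_{j+k}-S_j)|}{jk}.$$
The formula extends to exchangeable steps. To see this, symmetrize the difference of the two integrands over permutations of the steps. The result is a continuous symmetric function whose integral against $f^{\otimes n}$ vanishes for every compactly supported density $f$. By polarization it vanishes identically.

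Apply this to the projected bridge at the times $j/n$:
$$p_1(0)\,\mathbb E\mathsf A_n=\frac12\sum_{j,k\geq1,\ j+k<n}\frac{F(j/n,\,k/n,\,1-(j+k)/n)}{jk}.\tag{12}$$
Here $\mathsf A_n$ is the area of the discrete hull, and $\mathsf A_n\uparrow\mathsf A$ along powers of $2$.

The function $F$ is symmetric in its three arguments. Suppose $s+u+w=1$, with $s$ smallest and $w$ largest, so $w\ge1/3$. Splitting the integral at $|z|=|x|/2$ gives
$$\int|z|p_w(z)p_u(z-x)\,dz\le C(1+|x|)^{1-d-\alpha}\le C(1+|x|)^{-1}.$$
Since $|x_1y_2-x_2y_1|\le|x||x+y|$, we obtain
$$F(s,u,w)\le C\,\mathbb E\min(|X_s|,1)\le C\,\mathbb E|X_s|^{\alpha/2}=C's^{1/2}.$$
By symmetry, $F/(su)\le C(su)^{-3/4}$ on the whole simplex. Also $F$ is continuous in its interior, by dominated convergence. So the Riemann sums in (12) converge.

On the simplex, $\frac1{su}+\frac1{uw}+\frac1{ws}=\frac1{suw}$. Therefore
$$p_1(0)\,\mathbb E\mathsf A=\frac12\iint\frac F{su}\,ds\,du=\frac{I_{d,\alpha}}6\in(0,\infty).$$
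With (11), this proves the first assertion.

**Step 4: the plane.** For $d=2$, the measure
$$|\det(x,y)|\,p_s(x)p_u(y)p_w(x+y)\,dx\,dy\,\frac{ds\,du\,dw}{suw}$$
is invariant under $(x,y,s,u,w)\mapsto(cx,cy,c^\alpha s,c^\alpha u,c^\alpha w)$. The sets $\{1\le s+u+w<e^\alpha\}$ and $\{1\le|x|<e\}$ are both fundamental domains for $c\in e^{\mathbb Z}$. They therefore have equal mass.

The first has mass $\alpha I_{2,\alpha}$, because $F$ is homogeneous of degree $0$. For the second, we use
$$\int_0^\infty p_s(x)\frac{ds}s=\frac\alpha{2\pi|x|^2}.$$
Indeed, the left side is radial and homogeneous of degree $-2$, and its integral over $\{1\le|x|<e\}$ is $\int_0^\infty\mathbb P(1\le s^{1/\alpha}|X_1|<e)\,ds/s=\alpha$. Hence
$$\alpha I_{2,\alpha}=\Big(\frac\alpha{2\pi}\Big)^32\pi\int_{\mathbb R^2}\frac{|y_2|\,dy}{|y|^2|y+e_1|^2}=\frac{\alpha^3}{4\pi^2}\int_{\mathbb R}\frac{2\pi\,dy_2}{1+4y_2^2}=\frac{\alpha^3}4 .$$
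So $I_{2,\alpha}=\alpha^2/4$. Since $\int_{\partial D}H=2\pi\chi(D)$, the constant term is $\alpha^2\chi(D)/24$.

By Theorem 1, the next possible exponent is $\min(1,1/\alpha)$. It can carry a logarithm only when $\alpha=1$, and then only to the first power. ∎

## 7. Proof of Proposition 3

Let $D_1,D_2$ be balls with disjoint closures, and let $D=D_1\cup D_2$. Then $A_D=(A_{D_1}\oplus A_{D_2})-B$. Here $B$ is the off-diagonal operator whose kernel on $D_1\times D_2$ and $D_2\times D_1$ is the Lévy density $c_{d,\alpha}|x-y|^{-d-\alpha}$. It is trace class, since it is a compression of an operator with a smooth compactly supported kernel.

Expand $e^{-tA_D}$ in its Dyson series in $B$. The linear term is off-diagonal and has trace zero. By strong continuity of the semigroup, the quadratic term has trace $\frac12t^2\operatorname{Tr}B^2+o(t^2)$. The remaining terms are $O(t^3)$ in trace norm. Thus
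$$Z_D(t)-Z_{D_1}(t)-Z_{D_2}(t)=t^2\int_{D_1}\int_{D_2}\frac{c_{d,\alpha}^2\,dx\,dy}{|x-y|^{2d+2\alpha}}+o(t^2).$$
If $2\alpha\notin\mathbb N$, the exponent $2$ is not of the form $(j-d)/\alpha$. So at least one of the three traces has no complete expansion in those powers alone. ∎

## References

[AB] L. Acuña Valverde, R. Bañuelos, *Heat content and small time asymptotics for Schrödinger operators on $\mathbb R^d$*, arXiv:1401.2971.

[B] G. Baxter, *A combinatorial lemma for complex numbers*, Ann. Math. Statist. 32 (1961).

[BG] R. Blumenthal, R. Getoor, *The asymptotic distribution of the eigenvalues for a class of Markov operators*, Pacific J. Math. 9 (1959).

[BK] R. Bañuelos, T. Kulczycki, *Trace estimates for stable processes*, Probab. Theory Related Fields 142 (2008).

[BKS] R. Bañuelos, T. Kulczycki, B. Siudeja, *On the traces of symmetric stable processes on Lipschitz domains*, arXiv:0903.1198.

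[DG] J. Duistermaat, V. Guillemin, *The spectrum of positive elliptic operators and periodic bicharacteristics*, Invent. Math. 29 (1975).

[FG] R. Frank, L. Geisinger, *Refined semiclassical asymptotics for fractional powers of the Laplace operator*, arXiv:1105.5181.

[G] V. Guillemin, *A new proof of Weyl's formula on the asymptotic distribution of eigenvalues*, Adv. Math. 55 (1985).

[GPS] T. Grzywny, H. Park, R. Song, *Spectral heat content for Lévy processes*, arXiv:1705.09463.

[H] N. Higson, *Meromorphic continuation of zeta functions associated to elliptic operators*, in Operator Algebras, Quantization, and Noncommutative Geometry, Contemp. Math. 365.

[I] V. Ivrii, *Spectral asymptotics for fractional Laplacians*, arXiv preprint (2016).

[K] M. Kac, *Toeplitz matrices, translation kernels and a related problem in probability theory*, Duke Math. J. 21 (1954).

[MS] H. McKean, I. Singer, *Curvature and the eigenvalues of the Laplacian*, J. Differential Geom. 1 (1967).

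[P] H. Park, *Higher order terms of the spectral heat content for killed subordinate and subordinate killed Brownian motions related to symmetric α-stable processes in $\mathbb R$*, arXiv:2005.12845.

[PS] H. Park, R. Song, *Spectral heat content for α-stable processes in $C^{1,1}$ open sets*, Electron. J. Probab. 27 (2022).

[R] R. Roccaforte, *Asymptotic expansions of traces for certain convolution operators*, Trans. Amer. Math. Soc. 285 (1984).

[VZ] V. Vysotsky, D. Zaporozhets, *Convex hulls of multidimensional random walks*, Trans. Amer. Math. Soc. 370 (2018).

[W] H. Widom, *Asymptotic Expansions for Pseudodifferential Operators on Bounded Domains*, Lecture Notes in Math. 1152 (1985); see also Asymptotic Anal. 1 (1988), 95–103.

[Z] C. Zhang, *Eigenvalues and eigenfunctions of the fractional Laplacian on the interval*, arXiv:2608.23457.
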